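\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\W}{\mathbf W}
\newcommand{\x}{\mathbf x}
\newcommand{\e}{\mathbf e}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Universality of wavelet random matrices in high dimensions}
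\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider noisy linear combinations of $r$ independent self-similar processes with stationary increments, where $r$ may be proportional to the number of wavelet coefficients. We prove that the bulk of the $r$ largest eigenvalues of the wavelet random matrix is universal. If the increments are ergodic and have finite variance, it agrees with the bulk obtained from fractional Brownian motions, up to a vanishing relative error. No weak dependence or higher moment condition is imposed, and the scale, the coordinates matrix and the distribution of the Hurst exponents are arbitrary. It follows that wavelet log-eigenvalues recover the Hurst distribution throughout this class. We also compute the exact bias that eigenvalue repulsion causes in the wavelet eigenvalue regression, and show that it disappears when all scales use equally many coefficients. The proofs rest on a delocalization theorem for ergodic actions of the affine group.
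\end{abstract}

\section{Introduction}

Let $Y$ be a $p$-variate process observed at times $1,\dots,n$, and let $D(\sigma,k)\in\R^p$ be its wavelet coefficient at the dyadic scale $\sigma$ and shift $k$. The \textit{wavelet random matrix} at that scale is
\begin{equation}\label{e:W}
\W(\sigma)=\frac1N\sum_{k=1}^{N}D(\sigma,k)D(\sigma,k)^*,
\end{equation}
where $N\le n/\sigma$ is the number of coefficients used. \textit{Wavelet eigenanalysis} reads the scaling exponents of $Y$ from the growth in $\sigma$ of the eigenvalues of \eqref{e:W} (Abry and Didier (2018a, 2018b)). Following Abry et al.\ (2023), we study measurements
\begin{equation}\label{e:Y}
Y(t)=PX(t)+Z(t),
\end{equation}
where $P$ is a $p\times r$ coordinates matrix, $X$ is a latent fractional process and $Z$ is noise. In this paper $X$ has independent self-similar components, and $r$ may grow in proportion to $N$. We show that the bulk spectrum of \eqref{e:W} then depends on the components only through their Hurst exponents, as soon as their increments are stationary, ergodic and of unit variance.

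The spectral theory of large sample covariance matrices goes back to Mar\v{c}enko and Pastur (1967). Independent rows with dependent entries are usually handled by proving that quadratic forms of a row concentrate (Bai and Zhou (2008), Yaskov (2015)), although this property is not necessary (Adamczak (2011)). For long memory rows, the closest result to ours is due to Merlev\`ede and Peligrad (2016). They show that independent copies of a stationary sequence have the same limiting spectrum as Gaussian ones if the sequence is \textit{regular}, meaning that its remote past has no effect on its first two conditional moments. For general stationary sequences, regularity cannot be weakened to ergodicity (Example \ref{ex:sharp}).

Scale invariance is an assumption of a different kind. A real process $X$ is \textit{self-similar with stationary increments} if, for some Hurst exponent $H>0$,
\begin{equation}\label{e:sssi}
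\{\alpha^{-H}(X(\alpha t+\beta)-X(\beta))\}_{t\in\R}\stackrel{\textnormal{f.d.d.}}{=}\{X(t)\}_{t\in\R},\qquad\alpha>0,\ \beta\in\R
\end{equation}
(Pipiras and Taqqu (2017)). Under finite variance, \eqref{e:sssi} forces the covariance to be that of fractional Brownian motion (fBm). It leaves the higher order structure largely free. The increments may even be ergodic and yet determined by their remote past (Example \ref{ex:horo}). What \eqref{e:sssi} does provide is a measure preserving action of the affine group. Ergodic flows with such a symmetry are known to have Lebesgue spectrum and to be mixing of all orders (Marcus (1978), Katok and Thouvenot (2006); see Danilenko and Ryzhikov (2012)). These facts concern finitely many time points at once, whereas the spectrum of \eqref{e:W} involves whole paths.

Large wavelet random matrices were first analyzed by Abry et al.\ (2023, 2024a), for fixed $r$ and under the assumption that the latent wavelet variance obeys a central limit theorem. Among their open problems, Abry et al.\ (2023) list the effect of eigenvalue repulsion on the observed scaling laws, and latent processes with non-Gaussian fluctuations. For growing $r$, Abry et al.\ (2024b) prove that the rescaled wavelet log-eigenvalues recover the distribution of the Hurst exponents. They assume noiseless fBm components, finitely many exponents and $r=o(\sqrt N)$, and they raise the question of universality. Lucas et al.\ (2024) propose to offset repulsion by using the same number of coefficients at all scales, and analyze this proposal for Gaussian processes in fixed dimension.

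Our main result, Theorem \ref{t:main}, establishes bulk universality for all independent finite-variance components that satisfy \eqref{e:sssi} and have ergodic increments, in the regime $r/N\to c\in[0,1)$. The eigenvalues may be spread over many orders of magnitude, and the comparison with fBm holds at all of them simultaneously. We deduce that the theorem of Abry et al.\ (2024b) holds without any of the restrictions just listed (Corollary \ref{c:hurst}). We also show that the wavelet eigenvalue regression has an explicit universal bias when $c>0$, and that the correction of Lucas et al.\ (2024) removes it (Theorem \ref{t:reg}).

The main mathematical contribution is Theorem \ref{t:deloc}. It states that a smoothed path of length $N$ correlates with any fixed pattern with probability $o(1/N)$. The bound $O(1/N)$ follows from Chebyshev's inequality, and it is not enough for universality. To improve it, we show that a path cannot match one pattern under many affine changes of time. The reason is that affine maps do not commute. By composing them in different orders, one would obtain correlations between the path and its own distant translates.

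Section \ref{s:frame} contains the framework and examples, and Section \ref{s:main} the results. Section \ref{s:concl} discusses what remains open. The proofs are in the appendix.

\section{Framework and notation}\label{s:frame}

For a matrix $M$, we write $M^*$ for the transpose, and $\|M\|$, $\|M\|_1$, $\|M\|_2$ for the operator, trace and Frobenius norms. Eigenvalues $\lambda_i(M)$ are listed in increasing order, and $\succeq$ is the positive semidefinite order. Spectral densities are taken with respect to $\bar d\theta=d\theta/2\pi$ on $[-\pi,\pi]$. The $N\times N$ Toeplitz matrix with entries $\int e^{\mathrm i(k-l)\theta}s(\theta)\bar d\theta$ is denoted by $\cT_N(s)$. The constant $C$ may change from line to line.

\subsection{Wavelet analysis}

Let $\phi$ and $\psi$ be the scaling and wavelet functions of a multiresolution analysis that satisfies assumptions $(W1)$ and $(W2)$ of Appendix \ref{s:mra}. For $\sigma\in\{2,4,8,\dots\}$, Mallat's algorithm returns the coefficients
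\begin{equation}\label{e:D}
D(\sigma,k)=\sigma^{-1/2}\int_\R\Big(\sum_{\ell\in\Z}Y(\ell)\phi(t-\ell)\Big)\psi(t/\sigma-k)\,dt.
\end{equation}
Each involves finitely many observations. In \eqref{e:W} we use $N$ consecutive coefficients that are free of border effects, relabeled $1,\dots,N$. The matrix $\W_Z(\sigma)$ is built from $Z$ in the same way.

\subsection{Wavelet random matrices and assumptions}

\begin{definition}
A \textit{source} is a real process $\{X(t)\}_{t\in\R}$ that is continuous in probability, satisfies \eqref{e:sssi}, and has an ergodic increment sequence $\{X(k+1)-X(k)\}_{k\in\Z}$.
\end{definition}

The quantities $p,r,\sigma,N,P,Z$ may depend on $n$, and limits are taken as $n\to\infty$.

\medskip
\noindent{\sc Assumption $(A1)$}: The \textit{types} $\vartheta_1,\vartheta_2,\dots$ are i.i.d.\ elements of some measurable space. Given the types, the components $X_1,X_2,\dots$ of the latent process are independent sources. The law of $X_i$ and its exponent $H_i$ are fixed measurable functions of $\vartheta_i$.

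\medskip
\noindent{\sc Assumption $(A2)$}: $0<H_i<1$ and $\E[X_i(1)^2\mid\vartheta_i]=1$.

\medskip
\noindent{\sc Assumption $(A3)$}: $P$ has rank $r$, and it is deterministic or a function of the types.

\medskip
\noindent{\sc Assumption $(A4)$}: $r\to\infty$ and $r/N\to c\in[0,1)$.

\medskip
\noindent{\sc Assumption $(A5)$}: $\|\W_Z(\sigma)\|=o_\PP\big(\sigma\lambda_1(P^*P)\big)$.

\medskip
Under $(A1)$, each component may have its own law. We call the law of $H_1$ the \textit{Hurst distribution}. Unequal variances can be absorbed into $P$, because $(A3)$ does not limit its condition number. Assumption $(A4)$ restricts neither $p$ nor $\sigma$. Assumption $(A5)$ holds when $Z=0$. It also holds when $\sigma\to\infty$, $\|\W_Z(\sigma)\|=O_\PP(1)$ and $\lambda_1(P^*P)$ is bounded below, as in Abry et al.\ (2023). The noise may depend on $X$.

\begin{example}
FBm and the Hermite processes of every order are sources. So is any stochastically continuous process that satisfies \eqref{e:sssi} and whose increments are a shift-equivariant function of a Gaussian or Poisson noise in time.
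\end{example}

\begin{example}\label{ex:horo}
Let $U_\beta$ and $V_\alpha$ denote composition with the horocycle and geodesic flows of a compact hyperbolic surface, parametrized so that $V_\alpha U_\beta=U_{\alpha\beta}V_\alpha$. For a nonconstant $C^1$ function $F$ and $0<H<1$, put
\[
X(t)=\int_0^\infty\alpha^{H-1}(U_t-I)V_\alpha F\,d\alpha .
\]
The integral converges because $\|(U_t-I)V_\alpha F\|_\infty\le C\min(1,|t|/\alpha)$. The commutation relation gives \eqref{e:sssi}, so $X$ is a source. It is nonzero for all but countably many $H$, by injectivity of the Mellin transform. The horocycle flow has zero entropy, so the increments of $X$ are determined by their remote past. In particular, they are not regular.
\end{example}

\begin{example}\label{ex:sharp}
Neither ergodicity nor self-similarity can be dropped from the results below. First, multiply an fBm by an independent variable that is uniform on $\{0,\sqrt2\}$. The product satisfies \eqref{e:sssi} and $(A2)$, but independent copies of it give a matrix of rank about $r/2$.

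Second, the stationary Rudin--Shapiro sequence is ergodic, centered, uncorrelated and $\pm1$-valued, and it has only $O(N)$ words of length $N$ (Queff\'elec (2010)). Among $r\sim cN$ independent words, with $0<c<1$, a positive fraction are therefore repetitions. Their Gram matrix has a positive fraction of zero eigenvalues, while its Gaussian counterpart is nonsingular.
\end{example}

\section{Main results}\label{s:main}

Let $\W^g(\sigma)$ be the wavelet random matrix of $PX^g$, where, given the types, $X^g_1,\dots,X^g_r$ are independent standard fBms with exponents $H_1,\dots,H_r$. Put
\[
\mathcal N(t)=\frac1r\#\{1\le i\le r:\lambda_{p-r+i}(\W(\sigma))\le t\},
\]
and define $\mathcal N^g$ likewise from $\W^g(\sigma)$.

\begin{theorem}\label{t:main}
Assume $(W1-W2)$ and $(A1-A5)$. For every $\eps>0$, with probability tending to one,
\begin{equation}\label{e:main}
\mathcal N^g(e^{-\eps}t)-\eps\le\mathcal N(t)\le\mathcal N^g(e^{\eps}t)+\eps\qquad\text{for all }t>0.
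\end{equation}
\end{theorem}

Since the sequences $P$ and $\sigma$ are arbitrary, the convergence is uniform in both when $Z=0$. On the coarser scale $\log\sigma$, the common limit is the Hurst distribution.

\begin{corollary}\label{c:hurst}
Assume in addition that $\sigma\to\infty$ and $|\log\lambda_1(P^*P)|+|\log\|P\||=o(\log\sigma)$. Then the empirical distribution of
\[
\frac{\log\lambda_{p-r+i}(\W(\sigma))}{2\log\sigma}-\frac12,\qquad i=1,\dots,r,
\]
converges weakly, in probability, to the Hurst distribution.
\end{corollary}

A regression over finitely many octaves is sensitive to constant factors in the eigenvalues, so its analysis needs the full precision of \eqref{e:main}.

\begin{definition}[Abry et al.\ (2023)]
Fix octaves $j_1<j_2$ and weights with $\sum_jw_j=0$ and $\sum_jjw_j=1$. For a dyadic sequence $a=a(n)\to\infty$, the \textit{wavelet eigenvalue regression} is
\[
\widehat h_i=\frac12\Big(\sum_{j=j_1}^{j_2}w_j\log_2\lambda_{p-r+i}(\W(a2^j))-1\Big),\qquad i=1,\dots,r.
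\]
\end{definition}

Let $\widehat h_i^g$ be the same statistic computed from $\W^g$. Suppose that the Hurst distribution has atoms $h_1<\dots<h_m$ with masses $\pi_1,\dots,\pi_m$ adding up to one. Let $H_{(1)}\le\dots\le H_{(r)}$ be the ordered exponents, and put $I_q=\{i:H_{(i)}=h_q\}$. If $i$ is the $k$th element of $I_q$, put $u_i=k/(\#I_q+1)$. The spectral density of the wavelet coefficients of fBm with exponent $h_q$ is
\begin{equation}\label{e:s}
s_q(\theta)=\Gamma(2h_q+1)\sin(\pi h_q)\sum_{l\in\Z}\frac{|\widehat\psi(\theta+2\pi l)|^2}{|\theta+2\pi l|^{2h_q+1}},\qquad\widehat\psi(\xi)=\int e^{-\mathrm i\xi t}\psi(t)dt.
\end{equation}
For $z>0$, $c\in[0,1)$ and $q\le m$, consider the system
\begin{equation}\label{e:system}
\frac1{\gamma_l}=z1_{\{l=q\}}+\int\frac{s_l(\theta)}{1+c\sum_{k=q}^m\pi_k\gamma_ks_k(\theta)}\,\bar d\theta,\qquad l=q,\dots,m.
\end{equation}
We shall prove that it has a unique positive solution, and that $\gamma_q=\int(z+\lambda)^{-1}\nu_{q,c}(d\lambda)$ for a probability measure $\nu_{q,c}$ on $(0,\infty)$. Let $Q_{q,c}$ be the quantile function of $\nu_{q,c}$.

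We write $y_i\approx y_i'$ if $r^{-1}\sum_{i\le r}\min(1,|y_i-y'_i|)\to0$ in probability, where an undefined term counts as one.

\begin{theorem}\label{t:reg}
Assume $(W1-W2)$, and assume $(A1-A5)$ at each scale $a2^j$, with $N_j$ coefficients and $r/N_j\to c_j$. Suppose that the Hurst distribution is as above and that the spectrum of $P^*P$ stays in a fixed compact subset of $(0,\infty)$. Then:
\begin{itemize}
\item[(i)] $\widehat h_i\approx\widehat h^g_i$;
\item[(ii)] if $P^*P=I$, and $q=q(i)$ is defined by $i\in I_q$, then
\begin{equation}\label{e:bias}
\widehat h_i\approx h_q+\frac12\sum_{j=j_1}^{j_2}w_j\log_2Q_{q,c_j}(u_i);
\end{equation}
\item[(iii)] if $N_{j_1}=\dots=N_{j_2}$, then $\widehat h_i\approx H_{(i)}$.
\end{itemize}
\end{theorem}

\begin{remark}
The sum in \eqref{e:bias} is the eigenvalue repulsion bias. By \eqref{e:system}, each group of exponents is affected by itself and by the larger exponents, but not by the smaller ones. Expanding \eqref{e:system} at $z=\infty$ shows that $\nu_{m,c}$ has variance $c\pi_m\int s_m^2\bar d\theta$. If all coefficients of two adjacent octaves are used, then $c_{j_2}=2c_{j_1}$. So when $c_{j_1}>0$, the two quantile functions differ, and a positive fraction of the estimates is inconsistent. Part $(iii)$ validates the correction of Lucas et al.\ (2024). Its proof applies to each window of coefficients separately, so it also covers their average over windows.
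\end{remark}

We now state the two general results behind these theorems. Neither requires the sources to have any moments. Realize a source $X$ on its canonical space, and let $L^2_0$ be the space of centered, square integrable functionals of its path. By \eqref{e:sssi}, the operators
\[
(U_\beta F)(X)=F\big(X(\cdot+\beta)-X(\beta)\big),\qquad(V_\alpha F)(X)=F\big(\alpha^{-H}X(\alpha\,\cdot)\big)
\]
come from measure preserving maps. They are strongly continuous on $L^2$, and $V_\alpha U_\beta=U_{\alpha\beta}V_\alpha$.

\begin{definition}
A functional $f$ is \textit{smooth} if
\begin{equation}\label{e:smooth}
f=\int\chi(\beta)U_\beta\bar F\,d\beta,\qquad\bar F=\frac1\eps\int_0^\eps V_{e^s}F\,ds,
\end{equation}
for some bounded functional $F$, some $\eps>0$ and some $\chi\in C_c^1(\R)$ with $\int\chi=0$.
\end{definition}

\begin{theorem}\label{t:deloc}
For every source, the smooth functionals are dense in $L_0^2$. For every smooth $f$ and every $\delta>0$, as $N\to\infty$,
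\begin{equation}\label{e:deloc}
\sup_{b\in[-1,1]^N}\PP\Big(\Big|\sum_{k=0}^{N-1}b_kU_kf\Big|\ge\delta N\Big)=o\Big(\frac1N\Big),\qquad
\sup_{\|u\|\le1}\E\Big(\sum_{k=0}^{N-1}u_kU_kf\Big)^4=o(N).
\end{equation}
\end{theorem}

Under $(A1)$, let $f=f(\vartheta,X)$ be measurable, with $\E f(\vartheta_1,X_1)^2<\infty$ and $\E[f(\vartheta_1,X_1)\mid\vartheta_1]=0$. Let $\Xi$ be the $r\times N$ matrix with rows
\begin{equation}\label{e:rows}
\x_i=N^{-1/2}\big((U_kf)(\vartheta_i,X_i)\big)_{k=1}^N,
\end{equation}
and put $G=\Xi\Xi^*$. Let $G^\circ$ be the analogous matrix whose rows, given the types, are independent centered Gaussian vectors with the same covariances.

\begin{theorem}\label{t:gram}
Assume $(A1)$, $r\to\infty$ and $r=O(N)$, and fix $\eta>0$. For any $r\times r$ matrices $T\succeq\eta I$ and $B$ with $\|B\|\le1$, which may depend on $n$ and on the types,
\[
\E\Big|\frac1r\tr B(T+G)^{-1}-\frac1r\tr B(T+G^\circ)^{-1}\Big|\to0.
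\]
\end{theorem}

\begin{remark}
Take a single type, $B=I$ and $T=zI$. Theorem \ref{t:gram} then says that self-similarity and ergodicity can replace regularity in the Gaussian comparison of Merlev\`ede and Peligrad (2016). The theorem also applies to centered, bounded transforms of the wavelet coefficients of heavy-tailed sources.
\end{remark}

\section{Conclusion and open problems}\label{s:concl}

For independent finite-variance sources, the Gaussian model gives the correct bulk spectrum of wavelet random matrices, including the bias due to eigenvalue repulsion. This is a consequence of scale invariance and ergodicity alone.

Several questions remain. $(i)$ Our results allow $o(r)$ exceptional eigenvalues and give no rate. They do not describe extreme eigenvalues or fluctuations. The fluctuations of the matrix entries are known to depend on the law of the sources (Bourguin et al.\ (2021)). $(ii)$ We do not treat linear combinations of infinite-variance sources. An analogue of Corollary \ref{c:hurst} for them would need a new lower bound on small eigenvalues. $(iii)$ It would be useful to know how much dependence between the sources is compatible with \eqref{e:main}.

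\appendix

\section{Assumptions on the wavelet multiresolution analysis}\label{s:mra}

\noindent{\sc Assumption $(W1)$}: $\phi$ and $\psi$ are bounded, compactly supported, and belong to an orthonormal multiresolution analysis with $\sum_{\ell\in\Z}\phi(\cdot-\ell)=1$.

\medskip
\noindent{\sc Assumption $(W2)$}: $\int\psi(t)dt=\int t\psi(t)dt=0$.

\medskip
All Daubechies wavelets other than the Haar wavelet qualify. The second vanishing moment is used only in Theorem \ref{t:reg}$(ii)$, where it makes the functions \eqref{e:s} bounded.

\section{Delocalization of self-similar paths}\label{s:deloc}

In this section we fix one source and prove Theorem \ref{t:deloc}. The spectral bound in the first lemma is a quantitative form of the classical fact that self-similar flows have Lebesgue spectrum.

Fix a probability density $\chi_0\in C^1_c(\R)$. For $f\in L_0^2$ and $\eps>0$, let $f^{[\eps]}$ be the smooth functional \eqref{e:smooth} with $F=f1_{\{|f|\le1/\eps\}}$ and $\chi=\eps^{-1}\chi_0(\cdot/\eps)-\eps\chi_0(\eps\,\cdot)$.

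\begin{lemma}\label{l:smooth}
\begin{itemize}
\item[(i)] For $f\in L^2_0$, we have $\|f^{[\eps]}\|_{L^2}\le2\|f\|_{L^2}$, and $f^{[\eps]}\to f$ in $L^2$ as $\eps\to0$.
\item[(ii)] Let $f$ be smooth. Then $f$ and the spectral density of $\{U_kf\}_{k\in\Z}$ are bounded by a constant that depends only on $\chi$, $\eps$ and a bound for $F$. Moreover, $\varrho(\beta):=\E[fU_\beta f]\to0$ as $|\beta|\to\infty$, and $\|V_\alpha f-f\|_\infty\to0$ as $\alpha\to1$.
\item[(iii)] The only $U_1$-invariant functionals in $L^2$ are the constants.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ Suppose that $F\in L^2$ is invariant under every $U_\beta$. Its conditional expectation given $\{X(k2^{-l})\}_{k\in\Z}$ is an invariant function of the increments of step $2^{-l}$. These are ergodic by self-similarity, so the conditional expectation is constant. Letting $l\to\infty$ shows that $F$ is constant. By the spectral theorem, $\int\eps\chi_0(\eps\beta)U_\beta d\beta$ therefore converges strongly to the expectation. The other two averaging operators in the definition of $f^{[\eps]}$ converge strongly to the identity. All three are contractions, and the claim follows.

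$(ii)$ Clearly $\|f\|_\infty\le\|\chi\|_{L^1}\|F\|_\infty$. Let $\mu$ be the spectral measure of $\{U_\beta F\}_{\beta\in\R}$. Let $\chi_1$ be any finite complex combination of translates of $\chi$, so that $\widehat\chi_1(0)=0$. By Jensen's inequality and the commutation relation,
\[
\Big\|\int\chi_1(\beta)U_\beta\bar Fd\beta\Big\|_{L^2}^2\le\frac1\eps\int_0^\eps\!\!\int|\widehat\chi_1(e^{-s}\xi)|^2\mu(d\xi)\,ds\le\frac{\|F\|_\infty^2}\eps\int\frac{|\widehat\chi_1(\xi)|^2}{|\xi|}d\xi .
\]
By Bochner's theorem, the spectral measure of $\{U_\beta f\}_{\beta\in\R}$ thus has a density bounded by $C|\widehat\chi(\xi)|^2/|\xi|\le C\min(|\xi|,|\xi|^{-3})$. Its periodization is bounded, and $\varrho\to0$ by the Riemann--Lebesgue lemma.

Finally, $V_\alpha f=\int\alpha^{-1}\chi(\beta/\alpha)U_\beta V_\alpha\bar Fd\beta$. Here $\alpha^{-1}\chi(\cdot/\alpha)\to\chi$ in $L^1$, and $\|V_\alpha\bar F-\bar F\|_\infty\le2\|F\|_\infty|\log\alpha|/\eps$.

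$(iii)$ By $(i)$ and $(ii)$, $\E[fU_kf]\to0$ for every $f\in L_0^2$.
\end{proof}

For the rest of the section, fix a smooth $f$ and $\delta>0$. Constants may depend on both. Let $y(t)$ be a bounded measurable version of $U_t\bar F$. Then
\[
x(t)=\int\chi(s-t)y(s)ds
\]
is a version of $U_tf$. It is stationary and ergodic, and its paths are uniformly bounded and uniformly Lipschitz. For $b=(b_k)_{k\ge0}$ with $|b_k|\le1$, and $1\le M\le\infty$, define the stationary random closed set
\[
\cB_M(b)=\Big\{\beta\in\R:\ \text{for some }\alpha\in[1,2],\ \sum_{k=0}^{m-1}b_kx(\alpha k+\beta)\ge\delta m\ \text{ for all integers }1\le m\le M\Big\}.
\]

\begin{lemma}\label{l:persist}
$p_M:=\sup_b\PP(\cB_M(b)\cap[0,1]\neq\emptyset)\to0$ as $M\to\infty$.
\end{lemma}

\begin{proof}
We first show that $\cB_\infty(b)$ is almost surely bounded. By the ergodic theorem and the Lipschitz property, almost every path satisfies $m^{-1}\int_0^mx(t)x(t+\beta)dt\to\varrho(\beta)$ for all $\beta\in\R$. Fix such a path.

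Let $\mathcal H$ be the ultrapower of $L^2(\R)$ along a free ultrafilter $\mathcal U$ on the positive integers. This is the Hilbert space of bounded sequences $(v_m)$ in $L^2(\R)$, modulo null vectors, with inner product $\lim_{\mathcal U}\langle v_m,v_m'\rangle$. An affine map $g=(\alpha,\beta):t\mapsto\alpha t+\beta$ acts isometrically on $\mathcal H$ by $\rho(g)(v_m)=(\alpha^{-1/2}v_m\circ g^{-1})$. For $0<\tau<1$, define $v,u\in\mathcal H$ by
\[
v_m=m^{-1/2}x1_{[0,2m]},\qquad u_m=m^{-1/2}\tau^{-1}\sum_{k=0}^{m-1}b_k1_{[k,k+\tau]}.
\]
Then $\langle\rho(1,\beta)v,v\rangle=2\varrho(\beta)\to0$ as $|\beta|\to\infty$. Suppose that $\beta\in\cB_\infty(b)$, with associated slope $\alpha$, and let $g=(\alpha,\beta)$. If $\tau$ is small in terms of $\delta$ and the Lipschitz constant of $x$, then
\[
\langle\rho(g^{-1})v,u\rangle=\alpha^{1/2}\lim_{\mathcal U}\frac1m\sum_{k=0}^{m-1}\frac{b_k}\tau\int_k^{k+\tau}x(\alpha t+\beta)dt\ge\frac\delta2 .
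\]
Since $g^{-1}=(1/\alpha,-\beta/\alpha)$, Lemma \ref{l:group} shows that these $\beta$ form a bounded set.

Consequently, $\PP(\cB_\infty(b)\cap[l,l+1]\ne\emptyset)\to0$ as $l\to\infty$. This probability does not depend on $l$, so $\cB_\infty(b)$ is almost surely empty for each $b$.

Now suppose that $p_M>p_0>0$ for infinitely many $M$. Choose $b^M$ such that $\PP(\cB_M(b^M)\cap[0,1]\ne\emptyset)>p_0$, and pass to a subsequence along which $b^M\to b$ coordinatewise. With probability at least $p_0$, infinitely many of these events occur. Taking a limit point of the associated pairs $(\alpha,\beta)\in[1,2]\times[0,1]$ then gives a point of $\cB_\infty(b)$. This is a contradiction.
\end{proof}

We next bound the area of the set of affine time changes under which the path matches $b$. Lemma \ref{l:persist} does not suffice by itself, because many lines $k\mapsto\alpha k+\beta$ could crowd into a small part of the plane. We control the crowded part by a Fourier estimate for projections, in the manner of Kaufman (1968).

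\begin{proposition}\label{p:area}
Let $|\cS|$ be the area of
\[
\cS=\Big\{(\alpha,\beta)\in[1,2]\times[0,N]:\sum_{k=0}^{N-1}b_kx(\alpha k+\beta)\ge2\delta N\Big\}.
\]
Then $\sup_b\E|\cS|\to0$ as $N\to\infty$.
\end{proposition}

\begin{proof}
For $0\le k<N$, let $\nu_k$ be the image of Lebesgue measure on $\cS$ under $(\alpha,\beta)\mapsto\alpha k+\beta$. It has mass $|\cS|$ and is supported in $[0,3N]$. By the definition of $\cS$,
\begin{equation}\label{e:lower}
2\delta N|\cS|\le\sum_kb_k\int x\,d\nu_k.
\end{equation}

\textit{Step 1: an $L^2$ bound.} Put $q_k(s)=\int\chi(s-t)\nu_k(dt)$ and $\Phi(\alpha,\xi)=\int1_\cS(\alpha,\beta)e^{-\mathrm i\xi\beta}d\beta$. Then $\widehat\nu_k(\xi)=\int_1^2e^{-\mathrm i\xi\alpha k}\Phi(\alpha,\xi)d\alpha$. Cut $[1,2]$ into at most $1+|\xi|/2\pi$ intervals of length at most $2\pi/|\xi|$. Bessel's inequality on each interval and the Cauchy--Schwarz inequality give
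\[
\sum_k|\widehat\nu_k(\xi)|^2\le\Big(1+\frac{2\pi}{|\xi|}\Big)\int_1^2|\Phi(\alpha,\xi)|^2d\alpha.
\]
Since $\widehat\chi(0)=0$, the function $|\widehat\chi(\xi)|^2(1+2\pi/|\xi|)$ is bounded. By Plancherel's theorem, $\sum_k\|q_k\|_{L^2}^2\le C|\cS|$. We have $\int x\,d\nu_k=\int yq_k$, and $q_k$ is supported in an interval of length $CN$. Hence the right side of \eqref{e:lower} is at most $CN|\cS|^{1/2}$. Therefore, for every path,
\begin{equation}\label{e:L2}
|\cS|\le C,\qquad\sum_k\|q_k\|_{L^2}^2\le C.
\end{equation}

\textit{Step 2: heavy boxes.} Fix integers $M\le L\le N$ and numbers $0<K<K'$. A \textit{cell} is a set $\{k\}\times[l,l+1)$ with integers $0\le k<N$ and $0\le l\le3N$. Its mass is $\nu_k([l,l+1))$. The total mass of the cells is $N|\cS|\le CN$.

Cut $\{0,\dots,N-1\}$ into blocks of $L$ consecutive integers, the last possibly shorter. Cut $\R$ into half-open intervals at the points of a grid $l_0+L\Z$, with $l_0\in\Z$. The products of a block and an interval are called \textit{boxes}. Let $\chi$ be supported in $[-R,R]$. By averaging over $l_0$, we can choose the grid so that $\sum_k\nu_k$ gives mass at most $CN/L$ to its $R$-neighborhood.

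Call a box \textit{heavy} if it contains a cell of mass larger than $K'/N$, and \textit{light} otherwise. There are at most $CN^2/K'$ such cells. So the sections $E_k\subset\R$ of the union of the heavy boxes satisfy $\sum_k|E_k|\le CL^2N^2/K'$. Outside the $R$-neighborhood of the grid, $x(t)1_{E_k}(t)=\int_{E_k}\chi(s-t)y(s)ds$. Thus, by \eqref{e:L2},
\begin{equation}\label{e:heavy}
\sum_kb_k\int_{E_k}x\,d\nu_k\le\sum_k\int_{E_k}|yq_k|+\frac{CN}L\le CN\Big(\frac L{\sqrt{K'}}+\frac1L\Big).
\end{equation}

\textit{Step 3: light boxes.} We use the stopping argument from the proof of the maximal ergodic theorem. Write $\cB^k=\cB_M((b_{k+i})_{i\ge0})$, and fix $(\alpha,\beta)\in\cS$. The indices $k$ for which $(k,\alpha k+\beta)$ lies in a light box form at most $CN/L$ runs of consecutive integers.

Scan each run from left to right, and stop when fewer than $M$ indices remain. If $\alpha k+\beta\in\cB^k$, advance by one index. Otherwise there is $m\le M$ such that the $m$ terms $b_ix(\alpha i+\beta)$, $k\le i<k+m$, add up to less than $\delta m$. In that case, advance by $m$ indices. It follows that the sum over the run is at most
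\[
\delta\cdot(\text{length of the run})+CM+C\#\{k\text{ in the run}:\alpha k+\beta\in\cB^k\}.
\]
Adding up the runs and integrating over $\cS$, we get
\begin{equation}\label{e:light}
\sum_kb_k\int_{\R\setminus E_k}x\,d\nu_k\le\delta N|\cS|+\frac{CNM}L+C\sum_k\nu_k(\cB^k\setminus E_k).
\end{equation}
Only cells of mass at most $K'/N$ contribute to the last sum. Let $N\Delta(K,K')$ be the total mass of all cells whose mass lies in $(K/N,K'/N]$. The cells of mass at most $K/N$ contribute at most $K/N$ times the number of cells $\{k\}\times[l,l+1)$ for which $\cB^k$ meets $[l,l+1)$. By stationarity, the expectation of this number is at most $4N^2p_M$. Combining \eqref{e:lower}, \eqref{e:heavy} and \eqref{e:light} yields
\begin{equation}\label{e:final}
\delta\,\E|\cS|\le C\Big(\frac L{\sqrt{K'}}+\frac ML+Kp_M+\E\Delta(K,K')\Big).
\end{equation}
The constant does not depend on $b,N,M,L,K,K'$.

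\textit{Step 4: choice of parameters.} Fix an integer $\kappa\ge1$ and put $K_0=1$. Given $K_i$, use Lemma \ref{l:persist} to choose $M_i$ with $K_ip_{M_i}\le1/\kappa$. Then set $L_i=\kappa M_i$ and $K_{i+1}=K_i+\kappa^2L_i^2$. The intervals $(K_i,K_{i+1}]$ are disjoint, so $\sum_i\Delta(K_i,K_{i+1})\le|\cS|\le C$. Apply \eqref{e:final} with $(M_i,L_i,K_i,K_{i+1})$ and average over $0\le i<\kappa$. This gives $\sup_b\E|\cS|\le C/\kappa$ as soon as $N\ge\max_{i<\kappa}L_i$.
\end{proof}

\noindent{\sc Proof of Theorem \ref{t:deloc}}: Density was shown in Lemma \ref{l:smooth}. Choose $\eps_0\in(0,1]$ such that $\|V_\alpha f-f\|_\infty\le\delta$ for $1\le\alpha\le1+\eps_0$. The variable $\sum_kb_kU_kf$ has the same law as its image $\sum_kb_kU_{\alpha k+\beta}V_\alpha f$ under $U_\beta V_\alpha$. Hence
\[
\PP\Big(\sum_kb_kU_kf\ge3\delta N\Big)\le\PP((\alpha,\beta)\in\cS),\qquad(\alpha,\beta)\in[1,1+\eps_0]\times[0,N].
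\]
Averaging over this rectangle bounds the left side by $\E|\cS|/(\eps_0N)$. The same holds for $-b$, and $\delta$ is arbitrary. So the first claim in \eqref{e:deloc} follows from Proposition \ref{p:area}.

For the second claim, let $\zeta=\sum_ku_kU_kf$ with $\|u\|\le1$. By Lemma \ref{l:smooth}, $|\zeta|\le C\sqrt N$ and $\E\zeta^2\le C$. Hence
\[
\E\zeta^4\le C\delta^2N+CN^2\,\PP(|\zeta|>\delta\sqrt N),
\]
where now $C$ depends only on $f$. The terms of $\zeta$ with $|u_k|>R/\sqrt N$ add up to at most $\|f\|_\infty\sqrt N/R$ in absolute value. Choose $R$ so that this is at most $\delta\sqrt N/2$. The first claim, applied to the remaining terms with $b_k=\sqrt Nu_k/R$, shows that the probability is $o(1/N)$ uniformly in $u$. Let $N\to\infty$ and then $\delta\to0$. \hfill$\Box$

\section{Proofs}\label{s:proofs}

We start with a deterministic equivalent for rows that obey a fourth moment bound as in \eqref{e:deloc}. Equations of the form \eqref{e:fixed} are familiar for rows that are linear in independent variables (e.g., Wagner et al.\ (2012)). The proof inserts the rows one at a time, as in Lindeberg's method. It is a discrete analogue of the characteristic flow of von Soosten and Warzel (2019).

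Fix $K,\eta>0$, and let $r\to\infty$ with $r\le KN$. Let $\Xi$ have independent centered rows $\x_1,\dots,\x_r\in\R^N$, with $\E\x_i\x_i^*=\Sigma_i/N$ and $\|\Sigma_i\|\le K$. Let $T\succeq\eta I$ be deterministic. Brouwer's theorem on $[0,1/\eta]^r$ provides a solution of
\begin{equation}\label{e:fixed}
\gamma_i=[(T+\diag(d))^{-1}]_{ii},\qquad d_i=\frac1N\tr\Sigma_i\bar R,\qquad\bar R=\Big(I+\frac1N\sum_l\gamma_l\Sigma_l\Big)^{-1},
\end{equation}
with $0\le\gamma_i\le1/\eta$ and $0\le d_i\le K$. Fix any such solution.

\begin{proposition}\label{p:rmt}
Suppose that the rows are Gaussian, or else that $\|\x_i\|\le K$ and
\begin{equation}\label{e:hyp}
\eps_1:=\frac Nr\sum_i\sup_{\|u\|\le1}\E\langle\x_i,u\rangle^4\to0,\qquad\eps_2:=\frac1r\sum_i\E|\x_i^*\bar R\x_i-d_i|\to0.
\end{equation}
Then, for deterministic $B$ with $\|B\|\le1$,
\[
\E\Big|\frac1r\tr B(T+\Xi\Xi^*)^{-1}-\frac1r\tr B(T+\diag(d))^{-1}\Big|\to0.
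\]
Moreover, for any two $r\times N$ matrices $\Xi$ and $\Xi'$,
\begin{equation}\label{e:lip}
\Big|\frac1r\tr B(T+\Xi\Xi^*)^{-1}-\frac1r\tr B(T+\Xi'\Xi'^*)^{-1}\Big|\le C_\eta\frac{\|\Xi-\Xi'\|_2}{\sqrt r}.
\end{equation}
\end{proposition}

\begin{proof}
We work in $\R^r\oplus\R^N$. The canonical vectors $\e_i$ belong to the first summand, and $\x_i$ and $\Sigma_i$ to the second. For $J\subset\{1,\dots,r\}$, put
\[
\mathcal L_J=T\oplus I+\sum_{i\in J}(\e_i\x_i^*-\x_i\e_i^*)+\sum_{i\notin J}\Big(d_i\e_i\e_i^*+\frac{\gamma_i}N\Sigma_i\Big).
\]
The symmetric part of $\mathcal L_J$ is at least $\min(\eta,1)I$, so $\|\mathcal L_J^{-1}\|\le C_\eta$. For $J=\emptyset$, the inverse is $(T+\diag(d))^{-1}\oplus\bar R$. For $J=\{1,\dots,r\}$, its upper left block is $(T+\Xi\Xi^*)^{-1}$. The resolvent identity now gives \eqref{e:lip}.

Assume \eqref{e:hyp}. Let $i_1,\dots,i_r$ be a uniformly random ordering of the indices, independent of $\Xi$, and put $\cG_m=\mathcal L_{\{i_1,\dots,i_m\}}^{-1}$.

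\textit{Step 1: inserting one row.} Write $\e,\x,\gamma,d,\Sigma$ for the objects with index $i_{m+1}$, and let $V=(\e,\x)$. Define
\[
\zeta_m=\|V^*\cG_mV-\diag(\gamma,d)\|\le C.
\]
Passing from $m$ to $m+1$ subtracts $\gamma\Sigma/N$ and adds $V\Omega V^*$, where $\Omega=\left(\begin{smallmatrix}-d&1\\-1&0\end{smallmatrix}\right)$. After the subtraction, the inverse $\cG'$ is still bounded by $C_\eta$. It equals $\cG_m+\gamma\cG_m\Sigma\cG_m/N$ up to an error of trace norm at most $C/N$. By Woodbury's identity,
\[
\cG_{m+1}=\cG'-\cG'V\Theta V^*\cG',\qquad\Theta=(\Omega^{-1}+V^*\cG'V)^{-1}=\Omega-\Omega V^*\cG_{m+1}V\Omega.
\]
The last expression shows that $\|\Theta\|\le C$. A direct calculation gives
\[
\Theta_0:=(\Omega^{-1}+\diag(\gamma,d))^{-1}=\begin{pmatrix}0&1\\-1&\gamma\end{pmatrix},
\]
so $\|\Theta-\Theta_0\|\le C(\zeta_m+1/N)$. Hence $\cG_{m+1}-\cG_m=\Delta_m+\mathcal E_m$, where
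\begin{equation}\label{e:incr}
\Delta_m=-\cG_m\big(\e\x^*-\x\e^*+\gamma(\x\x^*-\Sigma/N)\big)\cG_m,\qquad\|\mathcal E_m\|_1\le C(\zeta_m+1/N).
\end{equation}
Given the ordering, the $\Delta_m$ are martingale differences, and $\|\Delta_m\|_1\le C$. Write $\cG_m=\cG_0+\mathcal M_m+\mathcal D_m$, with $\mathcal M_m=\sum_{l<m}\Delta_l$ and $\mathcal D_m=\sum_{l<m}\mathcal E_l$.

\textit{Step 2: bounding $\E\zeta_m$.} Given the first $m$ indices and their rows, the conditional expectations of $\e\e^*$ and $\x\x^*$ have norms at most $1/(r-m)$ and $K/N$, respectively. So the off-diagonal entries of $V^*\cG_mV$ have $L^2$ norm at most $C/\sqrt N$. By the singular value decomposition of $\mathcal D_m$,
\[
\E|\e^*\mathcal D_m\e|+\E|\x^*\mathcal D_m\x|\le\frac C{r-m}\E\|\mathcal D_m\|_1 .
\]
Also, $\e^*\cG_0\e=\gamma$ and $\E|\x^*\cG_0\x-d|=\eps_2$.

It remains to treat $\mathcal M_m$. Its increments are still martingale differences when we condition on $\x$ as well as on the ordering. Each $\Delta_l$ is the sum of three bounded matrices of rank one and a matrix of norm $O(1/N)$. Integrating over $\x$ first, we get $\E(\x^*\Delta_l\x)^2\le C(\eps_1/N+N^{-2})$. Integrating over $\x_{i_{l+1}}$ first, we get
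\[
\E(\e^*\Delta_l\e)^2\le\frac CN\E\big[(\e^*\cG_l\e_{i_{l+1}})^2+(\e_{i_{l+1}}^*\cG_l\e)^2\big]+\frac{C\eps_1}N+\frac C{N^2}\le\frac CN\Big(\frac1{r-m}+\eps_1\Big).
\]
Adding over $l<m\le KN$ gives $\E(\e^*\mathcal M_m\e)^2+\E(\x^*\mathcal M_m\x)^2\le C(\eps_1+1/(r-m))$.

\textit{Step 3: conclusion.} Fix $\tau\in(0,1)$. By Step 2 and \eqref{e:incr}, uniformly in $m\le(1-\tau)r$,
\[
\E\zeta_m\le o(1)+\frac C{\tau r}\sum_{l<m}\E\zeta_l .
\]
By Gronwall's inequality, $\E\zeta_m\to0$ uniformly in this range. Since $\zeta_m\le C$ and $\tau$ is arbitrary, $\E\|\mathcal D_r\|_1=o(r)$. Moreover, $\E(\tr(B\oplus0)\mathcal M_r)^2\le Cr$. This proves the claim under \eqref{e:hyp}.

A Gaussian row has the form $\Sigma_i^{1/2}g_i/\sqrt N$, with $g_i$ standard normal. The row $\Sigma_i^{1/2}g_i/\|g_i\|$ is bounded, has the same covariance, and lies at $L^2$ distance $O(N^{-1/2})$ from it. These new rows satisfy \eqref{e:hyp}, with $\eps_1=O(N^{-1})$ and $\eps_2=O(N^{-1/2})$. The Gaussian case follows from \eqref{e:lip}.
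\end{proof}

\noindent{\sc Proof of Theorem \ref{t:gram}}: Construct $f^{[\eps]}$ for each type. It can be chosen measurably in the type, being an $L^2$ limit of Riemann sums. By Lemma \ref{l:smooth}$(i)$ and dominated convergence, $\E(f-f^{[\eps]})^2\to0$. The Gaussian rows associated with $f$ and $f^{[\eps]}$ can be coupled with this same mean square distance, by matching joint covariances. In view of \eqref{e:lip}, we may therefore replace $f$ by $f^{[\eps]}$ for a fixed $\eps$.

Condition on the types. By Lemma \ref{l:smooth}$(ii)$, $\|\x_i\|\le K$ and $\Sigma_i=\cT_N(s^i)$ with $0\le s^i\le K$, where $K$ does not depend on the type. It suffices to verify \eqref{e:hyp} in probability with respect to the types. Indeed, Proposition \ref{p:rmt}, applied along almost surely convergent subsequences, then gives the same deterministic equivalent for $G$ and $G^\circ$.

The quantity $N\sup_u\E\langle\x_i,u\rangle^4$ is at most $K^3$, and it tends to zero for each type by Theorem \ref{t:deloc}. So $\eps_1\to0$ in mean.

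For $\eps_2$, note that $\bar R=(I+\cT_N(S))^{-1}$, where $S=N^{-1}\sum_l\gamma_ls^l$ takes values in a fixed interval $[0,C]$. We use the elementary bounds
\[
\E|\x_i^*A\x_i|\le K\|A\|_1/N,\qquad\|\cT_N(s)\|_1\le N\textstyle\int|s|\bar d\theta.
\]
Let $S_m$ and $s^l_m$ be the $m$th Fej\'er means of $S$ and $s^l$. Let $\wp$ be a polynomial that is within $1/m$ of $t\mapsto1/(1+t)$ on $[0,C]$. The matrices $\wp(\cT_N(S_m))$ and $A=\cT_N(\wp(S_m))$ differ only in two corner blocks, whose size depends on $m$ alone. Therefore
\[
\frac1N\|\bar R-A\|_1\le\frac Cr\sum_l\int|s^l-s^l_m|\bar d\theta+\frac1m+\frac{C_m}N .
\]
The mean of the right side tends to zero as $n\to\infty$ and then $m\to\infty$. For fixed $m$, the form $\x_i^*A\x_i$ is a linear combination, with bounded coefficients, of a fixed number of sample autocovariances of $\{U_kf\}$. For each type, these converge in $L^1$ to the true autocovariances, by Lemma \ref{l:smooth}$(iii)$. By dominated convergence, $r^{-1}\sum_i\E|\x_i^*A\x_i-\E\x_i^*A\x_i|\to0$ in mean. Since $d_i=\E\x_i^*\bar R\x_i$, this proves that $\eps_2\to0$. \hfill$\Box$

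\medskip
We now return to wavelet random matrices, under $(W1-W2)$ and $(A1-A5)$. By \eqref{e:sssi} and $(A2)$, each source is centered and has the covariance of fBm. Define
\[
f_\sigma=\int\psi(t)\sum_\ell X(\ell/\sigma)\phi(\sigma t-\ell)\,dt,\qquad f_\infty=\int\psi(t)X(t)dt.
\]
By $(W1)$, these are bounded in $L^2$ and $\|f_\sigma-f_\infty\|_{L^2}\le C\sigma^{-H}$, uniformly in the type. Let $\Xi$ have the rows \eqref{e:rows}, formed with $f_\sigma$ and the sources $\sigma^{-H_i}X_i(\sigma\,\cdot)$. Put
\[
G=\Xi\Xi^*,\qquad\Lambda=\diag(\sigma^{H_i+1/2}),\qquad A=\Lambda P^*P\Lambda .
\]
A change of variables in \eqref{e:D} shows that the wavelet random matrix of $PX$ is $P\Lambda G\Lambda P^*$. Its $r$ largest eigenvalues $\mu_1\le\dots\le\mu_r$ are those of $A^{1/2}GA^{1/2}$.

By passing to subsequences, we may assume that $\sigma$ is constant or tends to infinity. Let $G^\circ$ be the Gaussian matrix of Theorem \ref{t:gram}, built from $f_\sigma$ in the first case and from $f_\infty$ in the second. We take it independent of $G$ given the types. By \eqref{e:lip}, the conclusion of Theorem \ref{t:gram} holds for this pair $G,G^\circ$ in both cases. For positive definite $T$, define
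\[
\Psi_G(T)=\frac1r\tr T(T+G)^{-1},\qquad\bar\Psi(T)=\E[\Psi_{G^\circ}(T)\mid\vartheta_1,\vartheta_2,\dots].
\]
The function $\bar\Psi$ does not change if the sources are replaced by fBms. The next lemma removes all bounds on $T$.

\begin{lemma}\label{l:psi}
We have $\lim_{\eta\to0}\limsup_n\E[\Psi_G(\eta I)+\Psi_{G^\circ}(\eta I)]=0$. Moreover, $\E|\Psi_G(T)-\bar\Psi(T)|\to0$ for any positive definite $T$ that depends on $n$ and on the types.
\end{lemma}

\begin{proof}
The functional that defines $G^\circ$ is the integral of $X$ against a nonzero, compactly supported signed measure of mass zero. Its spectral density $s$ is given by \eqref{e:s}, with exponent $H_i$ and with $\widehat\psi$ replaced by the Fourier transform of this measure. That transform is analytic, so $s>0$ almost everywhere.

Let $\Pi$ be the projection onto the orthogonal complement of all the Gaussian rows other than the $i$th. Its rank is at least $N-r$. For $t>0$, we have $\cT_N(s)\succeq t(I-\cT_N(1_{\{s<t\}}))$. Choosing $t$ small in terms of $H_i$, we get, for large $n$,
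\[
\frac1N\tr\Pi\cT_N(s)\ge t\Big(1-\frac rN-\int1_{\{s<t\}}\bar d\theta\Big)\ge\kappa(H_i)>0.
\]
The left side is the conditional mean of the squared distance $D_i$ from the $i$th row to the span of the others. A nonnegative Gaussian quadratic form is smaller than $\eps$ times its mean with probability at most $\sqrt{e\eps}$. By the Schur complement formula, $[(\eta I+G^\circ)^{-1}]_{ii}\le(\eta+D_i)^{-1}$. Hence
\[
\E\Psi_{G^\circ}(\eta I)\le\sqrt{e\eps}+\E\frac\eta{\eta+\eps\kappa(H_1)}.
\]
This proves the first claim for $G^\circ$, and Theorem \ref{t:gram} transfers it to $G$.

For every $G\succeq0$ and all positive definite $T,T'$, we have
\begin{equation}\label{e:psi}
0\le\Psi_G(T+\eta I)-\Psi_G(T)\le\Psi_G(\eta I),\qquad|\Psi_G(T)-\Psi_G(T')|\le\|T^{-1}-T'^{-1}\|\frac{\tr G}r.
\end{equation}
Indeed, the first difference equals $r^{-1}\tr G[(T+G)^{-1}-(T+\eta I+G)^{-1}]$, and the bracket is positive semidefinite. Replacing the leading $G$ by $T+G$ gives the upper bound $\eta r^{-1}\tr(T+\eta I+G)^{-1}\le\Psi_G(\eta I)$. The second inequality follows from $\Psi_G(T)=r^{-1}\tr(I+G^{1/2}T^{-1}G^{1/2})^{-1}$.

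Define $T_\eta=\min(T+\eta I,\eta^{-1}I)$ by spectral calculus. By \eqref{e:psi}, $\E|\Psi_G(T)-\Psi_G(T_\eta)|\le\E\Psi_G(\eta I)+C\eta$, and likewise for $G^\circ$. Theorem \ref{t:gram} applies to $T_\eta$ with $B=\eta T_\eta$. Letting $n\to\infty$ and then $\eta\to0$ gives $\E|\Psi_G(T)-\Psi_{G^\circ}(T)|\to0$. The conditional Jensen inequality completes the proof.
\end{proof}

By Lemma \ref{l:psi} and the bound $\E\tr G\le Cr$, for each $\eps>0$ there is $\eta>0$ with the following property. For large $n$, with probability at least $1-\eps$, at most $k=\lfloor\eps r\rfloor$ eigenvalues of $G$ lie outside $[\eta,1/\eta]$. On this event, $G$ is a perturbation of rank at most $k$ of a matrix with spectrum in $[\eta,1/\eta]$. By the minimax principle, for $k<i\le r-k$,
\begin{equation}\label{e:order}
\eta\,\lambda_1(P^*P)\,\sigma^{2H_{(i-k)}+1}\le\mu_i\le\eta^{-1}\|P\|^2\sigma^{2H_{(i+k)}+1}.
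\end{equation}
The lower bound holds for all $i>k$. Weyl's inequality for singular values gives
\[
\big|\lambda_{p-r+i}(\W(\sigma))^{1/2}-\mu_i^{1/2}\big|\le\|\W_Z(\sigma)\|^{1/2}.
\]
So, by $(A5)$, for each $\eps>0$,
\begin{equation}\label{e:noise}
\max_{i>\eps r}\Big|\frac{\lambda_{p-r+i}(\W(\sigma))}{\mu_i}-1\Big|\stackrel{\PP}\to0.
\end{equation}

\noindent{\sc Proof of Theorem \ref{t:main}}: By \eqref{e:noise}, we may take $Z=0$. Let $\nu_n$ be the empirical measure of the $\mu_i$, and let $\nu_n^g$ be its counterpart for fBm. Then
\[
\Psi_G(zA^{-1})=\int\frac z{z+\mu}\,\nu_n(d\mu),\qquad z>0.
\]
The function $z\mapsto\bar\Psi(zA^{-1})$ increases continuously from $0$ to $1$, because $G^\circ$ is almost surely nonsingular. Apply Lemma \ref{l:psi} at the points where this function equals $1/L,\dots,(L-1)/L$. By monotonicity, and since $L$ is arbitrary, $\sup_z|\Psi_G(zA^{-1})-\bar\Psi(zA^{-1})|\to0$ in probability. FBms are sources and lead to the same $\bar\Psi$. Hence
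\begin{equation}\label{e:unif}
\sup_{z>0}\Big|\int\frac z{z+\mu}\,(\nu_n-\nu_n^g)(d\mu)\Big|\stackrel{\PP}\to0.
\end{equation}

It remains to show that deterministic sequences satisfying \eqref{e:unif} satisfy \eqref{e:main} for large $n$. Suppose not. After possibly exchanging the two sequences, we have $\nu_n[0,t_n]>\nu_n^g[0,e^\eps t_n]+\eps$ along a subsequence. Condition \eqref{e:unif} is invariant under rescaling, so we may take $t_n=1$. Extract weak limits on the compact space $[0,\infty]$. They give the same integral to $z/(z+\mu)$ for every $z>0$, so they are equal, say to $\nu$. The portmanteau theorem gives $\nu[0,1]\ge\nu[0,e^\eps)+\eps$, which is impossible. \hfill$\Box$

\medskip
\noindent{\sc Proof of Corollary \ref{c:hurst}}: Take logarithms in \eqref{e:order} and use \eqref{e:noise}. For $k<i\le r-k$, the $i$th rescaled log-eigenvalue lies between $H_{(i-k)}-o_\PP(1)$ and $H_{(i+k)}+o_\PP(1)$, uniformly in $i$. The empirical distribution of the $H_i$ converges to the Hurst distribution, and $\eps$ is arbitrary. \hfill$\Box$

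\medskip
\noindent{\sc Proof of Theorem \ref{t:reg}}: Fix $q$ and write $\sigma_j=a2^j$. For $i\in I_q$, the conditions on the weights give
\[
\widehat h_i-h_q=\frac12\sum_jw_j\log_2\frac{\lambda_{p-r+i}(\W(\sigma_j))}{\sigma_j^{2h_q+1}}.
\]
Let $\nu^j$ be the empirical measure of the ratios on the right, over $i\in I_q$. By \eqref{e:order} and \eqref{e:noise}, $\nu^j$ is asymptotically tight in $(0,\infty)$. The same relations show that, apart from $o_\PP(r)$ indices, the ratios tend to $0$ in the groups $I_l$ with $l<q$, and to $\infty$ in the groups with $l>q$. So Lemma \ref{l:psi} gives, for each $z>0$,
\begin{equation}\label{e:cluster}
\sum_{l<q}\pi_l+\pi_q\int\frac z{z+\lambda}\nu^j(d\lambda)=\bar\Psi_j(T_j)+o_\PP(1),\qquad T_j=z\sigma_j^{2h_q+1}A_j^{-1}.
\end{equation}
Here the subscript $j$ refers to the scale $\sigma_j$.

Consider two tight sequences of random measures whose transforms in \eqref{e:cluster} differ by $o_\PP(1)$ for each $z$. Every joint subsequential limit has two equal components. Hence the difference of their log-quantile functions tends to zero in measure, in probability. The right side of \eqref{e:cluster} is the same for fBms, so $(i)$ follows.

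For $(iii)$, note that $\bar\Psi_j$ does not depend on $j$, as it is built from $f_\infty$ and a common $N$. By \eqref{e:psi} and Lemma \ref{l:psi}, it suffices to show that $\|(T_j+\eta I)^{-1}-(T_{j'}+\eta I)^{-1}\|\to0$ for each $\eta>0$. Put $\Lambda_1=\diag(\sigma_j^{-(h_q-H_i)_+})$ and $\Lambda_2=\diag(\sigma_j^{-(H_i-h_q)_+})$. Then
\[
(T_j+\eta I)^{-1}=\Lambda_1\big(z\Lambda_2(P^*P)^{-1}\Lambda_2+\eta\Lambda_1^2\big)^{-1}\Lambda_1 .
\]
The middle inverse is uniformly bounded, because $\Lambda_1^2+\Lambda_2^2\succeq I$. The matrices $\Lambda_1$ and $\Lambda_2$ are within $o(1)$ in norm of coordinate projections that do not depend on $j$. This proves the required convergence. So the log-quantile functions of the $\nu^j$ agree asymptotically, and $(iii)$ follows from $\sum_jw_j=0$.

For $(ii)$, the matrix $T_j+\eta I$ is diagonal. Its entries tend to $\infty$ when $H_i<h_q$, and to $t_l=z1_{\{l=q\}}+\eta$ when $H_i=h_l\ge h_q$. By \eqref{e:psi}, we may substitute these limits in $\bar\Psi_j$. This deletes the rows with $H_i<h_q$, which contribute $\sum_{l<q}\pi_l+o(1)$. Apply the Gaussian case of Proposition \ref{p:rmt} to the remaining rows, whose spectral densities $s_l$ are bounded. The solution of \eqref{e:fixed} is constant on each group.

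For bounded functions $g_1,\dots,g_k$, we have $N^{-1}\tr\prod_l\cT_N(g_l)\to\int\prod_lg_l\,\bar d\theta$ (Grenander and Szeg\H{o} (1958)). By polynomial approximation, every limit point of the solution of \eqref{e:fixed} therefore satisfies, with $c=c_j$,
\begin{equation}\label{e:eta}
\frac1{\gamma_l}=t_l+\int\frac{s_l}{1+S}\,\bar d\theta,\qquad S=c\sum_{k\ge q}\pi_k\gamma_ks_k,\qquad l\ge q.
\end{equation}
This system has at most one positive solution, even when $\eta=0$. Indeed, suppose that $\gamma$ and $\gamma'$ are solutions with $\kappa=\max_l\gamma_l/\gamma_l'>1$. Then $1+S<\kappa(1+S')$, so $\gamma_l<\kappa\gamma_l'$ for all $l$, a contradiction. Consequently,
\[
\bar\Psi_j(T_j+\eta I)\to\sum_{l<q}\pi_l+\sum_{l\ge q}\pi_lt_l\gamma_l .
\]

Finally, let $\eta\to0$. By \eqref{e:eta}, the $\gamma_l$ are bounded below. They are clearly bounded above if $c=0$. If $c>0$, multiply \eqref{e:eta} by $c\pi_l\gamma_l$ and add over $l$. This gives $\int S/(1+S)\bar d\theta\le c<1$. Since each $s_l$ is positive almost everywhere, the $\gamma_l$ are again bounded above. So they converge to a positive solution of \eqref{e:system}, which is unique.

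By \eqref{e:psi}, Lemma \ref{l:psi} and \eqref{e:cluster}, $\int(z+\lambda)^{-1}\nu^j(d\lambda)\to\gamma_q$ in probability for each $z>0$. By tightness, $\nu^j$ converges weakly, in probability, to a probability measure $\nu_{q,c_j}$ on $(0,\infty)$ with this transform. Convergence of the quantile functions gives \eqref{e:bias}. \hfill$\Box$

\section{An auxiliary lemma}

The following result was used in Lemma \ref{l:persist}. It is a decay statement for matrix coefficients, in the spirit of Howe and Moore (1979). It would be easy for a continuous representation, but dilations need not act continuously on the ultrapower.

\begin{lemma}\label{l:group}
Let $\rho$ be a homomorphism, not assumed continuous, from the group of maps $(\alpha,\beta):t\mapsto\alpha t+\beta$, $\alpha>0$, to the orthogonal group of a real Hilbert space. Suppose that $\langle\rho(1,\beta)v,v\rangle\to0$ as $|\beta|\to\infty$. Let $g_k=(\alpha_k,\beta_k)$, where the $\alpha_k$ lie in a compact subset of $(0,\infty)$ and $|\beta_k|\to\infty$. Then $\rho(g_k)v\to0$ weakly.
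\end{lemma}

\begin{proof}
We may assume that $\|v\|=1$. Restrict to the closed span of the orbit of $v$ under the countable group generated by the $g_k$. This space is separable, so the weak operator topology on its contractions is compact and metrizable. It suffices to show that $Jv=0$ whenever $\rho(g_k)\to J$ weakly and $\alpha_k$ converges. We repeatedly use the identity
\begin{equation}\label{e:parallel}
\langle\rho(\alpha,\beta)v,\rho(\alpha,\beta')v\rangle=\langle v,\rho(1,(\beta'-\beta)/\alpha)v\rangle .
\end{equation}
If infinitely many $\alpha_k$ coincide, then $\|Jv\|^2=\lim_k\lim_l\langle\rho(g_k)v,\rho(g_l)v\rangle=0$ along that subsequence, by \eqref{e:parallel}. So we may assume that the $\alpha_k$ are distinct.

The operator $S=J^*J$ is the iterated weak limit $\lim_k\lim_l\rho(g_k^{-1}g_l)$. Replace $g_k$ by $g_k^{-1}g_{l(k)}$, with $l(k)$ large enough, and pass to a subsequence. We obtain a new sequence $g_k=(\alpha_k,\beta_k)$ with
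\[
\rho(g_k)\to S\text{ weakly},\qquad|\beta_k|\to\infty,\qquad0<|\log\alpha_{k+1}|\le\tfrac13|\log\alpha_k|.
\]
The products of the $\alpha_k$ over distinct finite sets of indices are then distinct, and they all lie in a fixed interval $[1/C,C]$.

Fix $d\ge2$ and indices $k_1<\dots<k_d$. For a permutation $\omega$ of $\{1,\dots,d\}$, let $g_\omega=g_{k_{\omega(1)}}\cdots g_{k_{\omega(d)}}$. Let $A_\omega(i)$ be the set of letters to the left of $i$ in the word $\omega(1)\cdots\omega(d)$. All the maps $g_\omega$ have the same slope, and their intercepts are
\[
\beta_\omega=\sum_{i=1}^d\beta_{k_i}\prod_{j\in A_\omega(i)}\alpha_{k_j}.
\]
We let $k_d\to\infty$ first, then $k_{d-1}\to\infty$, and so on. Each index occurs exactly once in $g_\omega$, so in this iterated limit
\begin{equation}\label{e:lim1}
\langle\rho(g_\omega)v,v\rangle\to\langle S^dv,v\rangle\ge\langle Sv,v\rangle^d=\|Jv\|^{2d}.
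\end{equation}
The inequality is Jensen's, applied to the spectral measure of $S\succeq0$.

Now let $\omega\ne\omega'$, and let $i$ be the largest letter with $A_\omega(i)\ne A_{\omega'}(i)$. A letter $j>i$ has the same predecessors in both words. Hence $\beta_{k_j}$ cancels in $\beta_\omega-\beta_{\omega'}$, and $j$ precedes $i$ in both words or in neither. So $A_\omega(i)$ and $A_{\omega'}(i)$ differ only in letters smaller than $i$. It follows that
\[
|\beta_\omega-\beta_{\omega'}|\ge c'|\beta_{k_i}|-C',
\]
where $c'>0$ and $C'$ depend only on $k_1,\dots,k_{i-1}$. By \eqref{e:parallel}, the $d!$ unit vectors $\rho(g_\omega)v$ become pairwise orthogonal in the iterated limit. The norm of their average thus tends to $(d!)^{-1/2}$. Averaging \eqref{e:lim1} over $\omega$ gives $\|Jv\|^{2d}\le(d!)^{-1/2}$. Since $d$ is arbitrary, $Jv=0$.
\end{proof}

\section*{References}
\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=1pt}
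\item Abry, P., Boniece, B.\,C., Didier, G. and Wendt, H. (2023), `Wavelet eigenvalue regression in high dimensions', arXiv:2108.03770.
\item Abry, P., Boniece, B.\,C., Didier, G. and Wendt, H. (2024a), `On high-dimensional wavelet eigenanalysis', arXiv:2102.05761.
\item Abry, P. and Didier, G. (2018a), `Wavelet eigenvalue regression for $n$-variate operator fractional Brownian motion', \textit{J. Multivariate Anal.} \textbf{168}, 75--104.
\item Abry, P. and Didier, G. (2018b), `Wavelet estimation for operator fractional Brownian motion', \textit{Bernoulli} \textbf{24}, 895--928.
\item Abry, P., Didier, G., Orejola, O. and Wendt, H. (2024b), `On the empirical spectral distribution of large wavelet random matrices based on mixed-Gaussian fractional measurements in moderately high dimensions', arXiv:2401.02815.
\item Adamczak, R. (2011), `On the Marchenko--Pastur and circular laws for some classes of random matrices with dependent entries', \textit{Electron. J. Probab.} \textbf{16}.
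\item Bai, Z. and Zhou, W. (2008), `Large sample covariance matrices without independence structures in columns', \textit{Statist. Sinica} \textbf{18}.
\item Bourguin, S., Diez, C.-P. and Tudor, C.\,A. (2021), `Limiting behavior of large correlated Wishart matrices with chaotic entries', \textit{Bernoulli} \textbf{27}.
\item Danilenko, A.\,I. and Ryzhikov, V.\,V. (2012), `On self-similarities of ergodic flows', \textit{Proc. London Math. Soc.} \textbf{104}, 431--454.
\item Grenander, U. and Szeg\H{o}, G. (1958), \textit{Toeplitz Forms and Their Applications}, University of California Press.
\item Howe, R. and Moore, C.\,C. (1979), `Asymptotic properties of unitary representations', \textit{J. Funct. Anal.} \textbf{32}.
\item Katok, A. and Thouvenot, J.-P. (2006), `Spectral properties and combinatorial constructions in ergodic theory', in \textit{Handbook of Dynamical Systems}, Vol.\ 1B, Elsevier.
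\item Kaufman, R. (1968), `On Hausdorff dimension of projections', \textit{Mathematika} \textbf{15}.
\item Lucas, C.-G., Didier, G., Wendt, H. and Abry, P. (2024), `Multivariate selfsimilarity: multiscale eigen-structures for selfsimilarity parameter estimation', arXiv:2311.03247.
\item Mar\v{c}enko, V.\,A. and Pastur, L.\,A. (1967), `Distribution of eigenvalues for some sets of random matrices', \textit{Math. USSR-Sb.} \textbf{1}.
\item Marcus, B. (1978), `The horocycle flow is mixing of all degrees', \textit{Invent. Math.} \textbf{46}.
\item Merlev\`ede, F. and Peligrad, M. (2016), `On the empirical spectral distribution for matrices with long memory and independent rows', \textit{Stochastic Process. Appl.} \textbf{126}.
\item Pipiras, V. and Taqqu, M.\,S. (2017), \textit{Long-Range Dependence and Self-Similarity}, Cambridge University Press.
\item Queff\'elec, M. (2010), \textit{Substitution Dynamical Systems: Spectral Analysis}, 2nd edn, Springer.
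\item von Soosten, P. and Warzel, S. (2019), `Random characteristics for Wigner matrices', \textit{Electron. Commun. Probab.} \textbf{24}.
\item Wagner, S., Couillet, R., Debbah, M. and Slock, D. (2012), `Large system analysis of linear precoding in correlated MISO broadcast channels under limited feedback', \textit{IEEE Trans. Inform. Theory} \textbf{58}.
\item Yaskov, P. (2015), `The necessary and sufficient conditions in the Marchenko--Pastur theorem', arXiv:1511.02711.
\end{list}

\end{document}
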